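\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\T{{\mathbb T}}
\def\E{{\mathbb E}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\def\kappa{\varkappa}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\Re{\operatorname{Re}}
\def\one{{\bf 1}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\jump}{jump}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\vn}[1]{\|#1\|_{\rm var}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmM}{Theorem M}
\newtheorem*{thmCS}{Theorem CS}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
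\renewcommand{\labelenumi}{\rm(\theenumi)}

\begin{document}

\title{Pointwise representation by rearranged\\ trigonometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a function on the unit circle is the sum of an everywhere convergent rearranged trigonometric series if and only if it is of the first Baire class. More generally, for any sequence of continuous functions there is a rearranged trigonometric series with the same set of convergence and the same limit. Its coefficients can be taken in $\ell_p$ for all $p>2$, but in general not in $\ell_2$. We also show that every continuous function can be changed inside any prescribed arc so that its Fourier series acquires a uniformly convergent rearrangement.

\bigskip
\noindent{\bf Keywords:} \ Trigonometric series, rearrangements, representation of functions, sets of convergence

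\smallskip
\noindent{\bf MSC:} \ 42A20, 42A63, 42C20, 26A21
\end{abstract}

\section{Introduction}

We write $\T$ for the unit circle in $\C$ and put $\N=\{1,2,\dots\}$, $\Z_+=\N\cup\{0\}$. An {\it arc} is always closed and of positive length. We use $\|\cdot\|_p$ both for the norm of $L_p(\T)$ with the normalized Lebesgue measure and for the norm of $\ell_p$. A series $\sum_{n\in\Z}a_nz^n$ with bounded coefficients is identified with the distribution $T$ on $\T$ for which $\widehat T(n)=a_n$. Its {\it harmonics} are
$$
P_0T=a_0\quad\text{and}\quad P_nT=a_nz^n+a_{-n}z^{-n}\quad\text{for } n\in\N.
$$
We put $P_\Gamma=\sum_{n\in\Gamma}P_n$ for $\Gamma\subseteq\Z_+$ and $S_N=P_0+\dots+P_N$. The Wiener algebra $A$ consists of the functions with finite norm $\|g\|_A=\|\widehat g\|_1$. A function $f:\T\to\C$ is of the {\it first Baire class} if it is the pointwise limit of a sequence from $C(\T)$.

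\begin{definition}\rm A {\it rearranged trigonometric series} with coefficients $a_n$ is a series $\sum_{k=0}^\infty P_{\sigma(k)}T$, where $T=\sum a_nz^n$ and $\sigma$ is a permutation of $\Z_+$.
\end{definition}

\begin{remark}\label{r1}\rm Opposite frequencies are kept together. Hence taking real parts gives a rearrangement of a real series $\sum(\alpha_n\cos nx+\beta_n\sin nx)$. If $a_n\to0$, one may also split the harmonics without affecting convergence and obtain a series $\sum c_kz^{\lambda_k}$ with distinct integers $\lambda_k$.
\end{remark}

Which functions are sums of trigonometric series? When sets of zero or small measure may be ignored, the answer is given by two theorems of Menshov; see \cite{kor2} for an exposition.

\begin{thmM} {\rm I.} Every measurable $f:\T\to\C$ is almost everywhere the sum of a trigonometric series.

{\rm II.} Every $f\in C(\T)$ can be changed on a set of arbitrarily small measure so that its Fourier series converges uniformly.
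\end{thmM}

Things are different when every point counts. By a theorem of du Bois-Reymond, the only trigonometric series that can converge everywhere to a continuous function is its Fourier series, and that series may diverge. By the localization principle, the set in part II cannot be confined to a given arc. Shkarin \cite{shk} recovered everywhere convergence by passing to subsequences of partial sums. He showed that one series with $a_n=O(e^{|n|/\ln|n|})$ can produce all continuous functions in this way, while a series with $a_n=O(e^{|n|/\ln^{1+\epsilon}|n|})$ produces at most one. Kozma and Olevskii \cite{ko} found a non-zero series with $a_n\to0$ whose partial sums tend to zero everywhere along a subsequence.

The other classical way to gain freedom is to keep all partial sums and change the order of the terms. Pogosyan \cite{pog} constructed series which can be rearranged to converge almost everywhere to any measurable function. Mushegyan \cite{mus} gave an example of a rearranged trigonometric series which converges everywhere to an integrable function and is not its Fourier series. Ul'yanov asked in 1964 whether the Fourier series of each continuous function can be rearranged to converge uniformly, or at least everywhere. R\'ev\'esz \cite{rev} obtained uniform convergence along a subsequence, and Konyagin \cite{kon} obtained uniform convergence when the modulus of continuity is $o(1/\ln\ln\frac1\delta)$. Recently Castillo and Serra-Capizzano \cite{cs} answered the question negatively.

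\begin{thmCS} There is a real $f\in C(\T)$ such that every rearrangement of its Fourier series diverges at some point.
\end{thmCS}

We show that the obstruction disappears once the coefficients are not required to be the Fourier coefficients of $f$. To begin with, up to a rearrangement, Menshov's correction can be made on any arc given in advance.

\begin{theorem}\label{t1} Let $f\in C(\T)$, let $J$ be an arc and let $\delta>0$. Then there is $g\in C(\T)$ such that $g=f$ outside $J$, $\|g-f\|_\infty<\delta$ and some rearrangement of the Fourier series of $g$ converges uniformly on $\T$. If $f$ is real, then $g$ can be taken real.
\end{theorem}

Our main result says that, as far as pointwise convergence is concerned, rearranged trigonometric series are as general as arbitrary sequences of continuous functions.

\begin{theorem}\label{t2} Let $\{f_k\}_{k\in\N}$ be any sequence in $C(\T)$. Then there is a rearranged trigonometric series with coefficients in $\bigcap_{p>2}\ell_p$ which converges to $\lim f_k(z)$ at every $z\in\T$ where this limit exists in $\C$, and diverges at all other points. If the $f_k$ are real, then the series can be taken real.
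\end{theorem}

By the Hahn--Sierpi\'nski theorem \cite[Theorem 23.18]{kec}, the sets of convergence of sequences of continuous functions are exactly the $F_{\sigma\delta}$-sets. Thus Theorem~\ref{t2} gives the following two characterizations.

\begin{corollary}\label{c1} A function $f:\T\to\C$ is the sum of an everywhere convergent rearranged trigonometric series if and only if it is of the first Baire class. In particular, every continuous function is such a sum. A subset of $\T$ is the set of convergence of a rearranged trigonometric series if and only if it is an $F_{\sigma\delta}$-set.
\end{corollary}

For the natural order, not even every $G_\delta$-set is a set of convergence \cite{kor1}. Neither the restriction $p>2$ nor the dependence of the order on the function can be removed from Theorem~\ref{t2}.

\begin{proposition}\label{p1} {\rm I.} There is $f\in C(\T)$ which is not the sum of any everywhere convergent rearranged trigonometric series with coefficients in $\ell_2$.

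{\rm II.} For each permutation $\sigma$ of $\Z_+$ there is a bounded function of the first Baire class which is not the sum of any trigonometric series converging everywhere in the order $\sigma$.
\end{proposition}

Part I is the only place where Theorem~CS is used. We do not know whether the function in part II can be made continuous.

\begin{question} Is there one permutation $\sigma$ such that every $f\in C(\T)$ is the sum of a trigonometric series converging everywhere in the order $\sigma$?
\end{question}

\section{Proof of Theorem~\ref{t1}}

We regard the partial sums of a rearranged series as a path in $C(\T)$ and make it follow a prescribed path. A random change of a few terms removes the current error on average. The new error consists of a uniformly small part, which we keep, and a part much smaller than the old error in a quadratic norm, which we correct at the next step. This way of truncating and iterating is modelled on the work of de Leeuw, Kahane and Katznelson \cite{dkk} on the coefficients of continuous functions.

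Let $\var x$ denote the total variation of $x:[0,\infty)\to\C$. A {\it path} is a family $X_t=\sum_{n\in\Z}x_n(t)z^n$, $t\geq0$, whose {\it coordinates} $x_n$ satisfy $x_n(0)=0$ and $\sum\var x_n<\infty$. It has a limit $X_\infty$ in $A$ as $t\to\infty$. We use the seminorms
\begin{gather*}
\|X\|_\infty=\sup_t\|X_t\|_\infty,\qquad \vn X=\Bigl(\sum_n(\var x_n)^2\Bigr)^{1/2},\\
\jump X=\lim_{\eta\downarrow0}\sup_{|s-t|\leq\eta}\|X_s-X_t\|_\infty,\qquad
\|X\|_{(\lambda)}=\inf_Y\bigl(\|X-Y\|_\infty+\lambda\vn Y\bigr),
\end{gather*}
where $\lambda>0$ and $Y$ runs over all paths. Note that $\|X_t\|_2\leq\vn X$ for $t\leq\infty$, and that $\jump X=0$ if the coordinates are continuous. A {\it loop} is a path with finitely many non-zero coordinates, all continuous and compactly supported. A path {\it has speed} $K$ if $x_n(t)=0$ whenever $|n|>Kt$.

A {\it schedule} is an injective map $\tau:\Z_+\to(0,\infty)$. It {\it has speed} $K$ if $\tau(n)\geq n/K$ for all $n$. In this case, for $g\in A$ the path
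$$
\Pi(g,\tau)_t=\sum_{\tau(n)\leq t}P_ng
$$
has speed $K$. Clearly $\vn{\Pi(g,\tau)}=\|g\|_2$. Since $\tau$ is injective, $\jump\Pi(g,\tau)\leq2\|g\|_2$.

Below, a {\it step function} is a finite linear combination of functions $\one_{[t,\infty)}$ with $t>0$.

\begin{lemma}\label{random} Let $y_n$, with $n$ in a finite subset of $\Z$, be independent random step functions on a finite probability space. Then, with an absolute constant $C$,
$$
\E\Bigl\|\sum_n(y_n-\E y_n)z^n\Bigr\|_{(\lambda)}\leq C\lambda^{1/4}\Bigl(\sum_n\E(\var y_n)^2\Bigr)^{1/2}.
$$
\end{lemma}

\begin{proof} Let $r_n$ be independent random signs, independent of the $y_n$. Comparing $y_n$ with an independent copy, we bound the left side by $2\E\|\sum r_ny_nz^n\|_{(\lambda)}$. By conditioning, homogeneity and the Cauchy--Schwarz inequality, it is enough to prove that $\E\|X\|_{(\lambda)}\leq C\lambda^{1/4}$ when $X=\sum r_ny_nz^n$, the $y_n$ are not random and $\sum(\var y_n)^2=1$.

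The function $s(t)=\sum_n\var y_n\cdot\var(y_n|_{[0,t]})$ is a non-decreasing step function with values in $[0,1]$, and
\begin{equation}\label{incr}
\sum_n|y_n(t)-y_n(t')|^2\leq s(t)-s(t')\quad\text{for } t'\leq t.
\end{equation}
For $k\geq-1$ let $\pi_k(t)$ be the least $t'\geq0$ with $s(t')\geq2^{-k}\lfloor2^ks(t)\rfloor$. Then $0=\pi_{-1}(t)\leq\pi_0(t)\leq\dots\leq t$ and $s(t)-s(\pi_k(t))\leq2^{-k}$. As $s$ takes finitely many values, there is $k_0$ with $s(\pi_{k_0}(t))=s(t)$ for all $t$. Hence
$$
X_t=\sum_{k=0}^{k_0}\bigl(X_{\pi_k(t)}-X_{\pi_{k-1}(t)}\bigr)=\sum_{k=0}^{k_0}\sum_I\one_I(t)Z_{k,I}.
$$
Here $I$ runs over the level sets of $\lfloor2^ks\rfloor$. These are at most $2^k+1$ intervals, and $\pi_k,\pi_{k-1}$ are constant on each of them. If $0\in I$, then $Z_{k,I}=0$. By (\ref{incr}) and the Khinchin inequality at each point of $\T$, we have $\E\|Z_{k,I}\|_8^8\leq C2^{-4k}$.

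Put $b_k=\lambda^{1/4}2^{-k/4}$ and consider the smooth functions
$$
Z'_{k,I}=\frac{Z_{k,I}|Z_{k,I}|^4}{b_k^4+|Z_{k,I}|^4}.
$$
Since $x\leq1+x^4$, we have $|Z_{k,I}-Z'_{k,I}|\leq b_k$ and $|Z'_{k,I}|\leq b_k^{-3}|Z_{k,I}|^4$. So the path $Y_t=\sum_{k,I}\one_I(t)Z'_{k,I}$ satisfies $\|X-Y\|_\infty\leq\sum b_k\leq C\lambda^{1/4}$ and
$$
\E\vn Y\leq2\sum_{k,I}\E\|Z'_{k,I}\|_2\leq C\sum_{k\geq0}2^kb_k^{-3}2^{-2k}=C\lambda^{-3/4}\sum_{k\geq0}2^{-k/4}.
$$
These two bounds prove the lemma.
\end{proof}

\begin{lemma}\label{smooth} Let $X$ and $Y$ be paths, $X$ having speed $K$. Suppose that $\|X-Y\|_\infty$, $\|X_\infty\|_\infty$ and $\jump X$ are less than $\delta$. Then there is a loop $H$ of speed $2K$ with $\vn H\leq4\vn Y$ and $\|X-H\|_\infty\leq4\delta$.
\end{lemma}

\begin{proof} Multiplying a coordinate by a monotone function with values in $[0,1]$ at most doubles its variation. Let $\psi(x)=2(1-|x|/2)_+-(1-|x|)_+$. For $t>0$ the de la Vall\'ee Poussin multiplier $\{\psi(n/(Kt))\}_n$ has norm at most $3$ on $C(\T)$ and fixes $X_t$. Applying it to $Y_t$, we get a path $Y'$ of speed $2K$ with $\|X-Y'\|_\infty\leq3\delta$ and $\vn{Y'}\leq2\vn Y$.

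Put $Y''_t=\eta^{-1}\int_{t-\eta}^tY'_s\,ds$, where $Y'_s=0$ for $s\leq0$. This path has continuous coordinates and speed $2K$, and $\vn{Y''}\leq\vn{Y'}$. For small $\eta$ we have $\|X-Y''\|_\infty\leq4\delta$, since $\jump X<\delta$. Finally, take $H_t=\theta(t)Y''_t$, where $\theta:[0,\infty)\to[0,1]$ is continuous, non-increasing, compactly supported and equal to $1$ wherever $\|X_t\|_\infty\geq\delta$.
\end{proof}

The next lemma is the step of the iteration. In it, $H$ is the current error and $F$ is a new portion of the path to be followed.

\begin{lemma}\label{step} For each non-empty open $G\subseteq\T$ there is $C_G>0$ with the following property. Let $0<\epsilon<1$, $g\in A$ and $\|g\|_2\leq2$. Let a schedule $\tau$, a loop $H$ and a path $F$ with continuous coordinates all have speed $K$, and let $\vn H\leq\epsilon$, $\vn F\leq\epsilon^2$. Then there are $v\in A$ with $\supp v\subseteq G$, a schedule $\tau'$ of speed $K$ and a loop $H'$ of speed $2K$ such that $\tau'(n)=\tau(n)$ for $n\leq1/\epsilon$, $\vn{H'}\leq C_G\epsilon^{7/6}$ and
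$$
\bigl\|\Pi(g+F_\infty+v,\tau')+H'-\Pi(g,\tau)-H-F\bigr\|_\infty\leq C_G\epsilon^{1/6}.
$$
\end{lemma}

\begin{proof} Fix smooth $w$ and $\rho$ supported in $G$ with $\widehat w(0)=1$, $0\leq\rho\leq1$ and $\rho w=w$. The constants $C$ below depend only on $w$.

Let $h_n$ be the coordinates of $H$. If $|n|\leq1/\epsilon$ or $h_n=0$, put $\widetilde h_n=0$. For the finitely many other $n$, sample $h_n$ on a fine grid which starts just after $|n|/K$ and ends beyond the support of $h_n$. This gives step functions
$$
\widetilde h_n=\sum_i\alpha_{n,i}\one_{[t_{n,i},\infty)},\qquad \alpha_{n,i}\neq0,\qquad\sum_i\alpha_{n,i}=0,\qquad\sum_i|\alpha_{n,i}|\leq\var h_n,
$$
as close to $h_n$ in the uniform norm as we wish. We choose the points $t_{n,i}>|n|/K$ pairwise distinct and outside $\tau(\Z_+)$. Since $\sum_{|n|\leq1/\epsilon}\sup|h_n|\leq\sqrt{3\epsilon}$, we may assume that $\widetilde H=\sum\widetilde h_nz^n$ satisfies $\|H-\widetilde H\|_\infty\leq2\sqrt\epsilon$.

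Put $q=\epsilon^{7/6}$ and $\beta_m=\sum_{|n|=m}\sum_i|\alpha_{n,i}|$, so that $\sum\beta_m^2\leq2\epsilon^2$. Independently for each $m$ with $\beta_m>0$, make the following random choice. For each pair $(n,i)$ with $|n|=m$, with probability $q|\alpha_{n,i}|/\beta_m$ set
$$
\tau'(m)=t_{n,i},\qquad\xi_n=\frac{\beta_m\alpha_{n,i}}{q|\alpha_{n,i}|},\qquad\xi_{-n}=0.
$$
With the remaining probability $1-q$, and also when $\beta_m=0$, set $\tau'(m)=\tau(m)$ and $\xi_m=\xi_{-m}=0$. Every outcome $\tau'$ is a schedule of speed $K$ which agrees with $\tau$ for $m\leq1/\epsilon$. Let $\chi_n$ and $\chi'_n$ be the indicators of $[\tau(|n|),\infty)$ and $[\tau'(|n|),\infty)$. Then
\begin{equation}\label{mom}
\E\xi_n=0,\qquad\E(\xi_n\chi'_n)=\widetilde h_n,\qquad\sum_n\E|\xi_n|^2=q^{-1}\sum_m\beta_m^2\leq2\epsilon^{5/6}.
\end{equation}
Put $u=w\sum\xi_nz^n$ and $X=\Pi(g+u,\tau')-\Pi(g,\tau)-H$. We have $X=X^1+X^2+\widetilde H-H$, where
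$$
X^1=\sum_n\widehat g(n)(\chi'_n-\chi_n)z^n,\qquad X^2=\sum_{d\in\Z}\widehat w(d)\sum_n\xi_n\chi'_{n+d}z^{n+d}-\widetilde H.
$$
The sums over $n$ are finite. We estimate these paths with $\lambda=1/\epsilon$.

The $n$-th coordinate of $X^1$ has variation at most $2|\widehat g(n)|$ and is non-zero with probability at most $q$. Hence $\vn{\E X^1}\leq4q$. Lemma~\ref{random}, applied separately to positive and negative $n$, gives
$$
\E\|X^1\|_{(\lambda)}\leq4\lambda q+C\lambda^{1/4}q^{1/2}\leq C\epsilon^{1/6}.
$$

Next let $y_{n,d}=\xi_n\chi'_{n+d}$. By independence and (\ref{mom}), $\E y_{n,d}$ equals $0$ if $|n+d|\neq|n|$ and equals $\widetilde h_n$ otherwise. Thus
$$
X^2=\sum_d\widehat w(d)\sum_n(y_{n,d}-\E y_{n,d})z^{n+d}+\sum_{|n|>1/\epsilon}\widehat w(-2n)\widetilde h_nz^{-n}.
$$
As $w$ is smooth, $\vn\cdot$ of the last sum is at most $C\epsilon^2$. For fixed $d$, the function $y_{n,d}$ depends only on the choices indexed by $\{|n|,|n+d|\}$. This set meets $\{|n'|,|n'+d|\}$ for at most seven $n'\neq n$. So the indices $n$ can be divided into eight classes, within each of which these sets are disjoint and the $y_{n,d}$ are independent. Lemma~\ref{random} and (\ref{mom}) now give
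$$
\E\|X^2\|_{(\lambda)}\leq C\|w\|_A\lambda^{1/4}\epsilon^{5/12}+C\lambda\epsilon^2\leq C\epsilon^{1/6}.
$$

Finally, $X^1=\Pi(g^*,\tau')-\Pi(g^*,\tau)$, where $g^*$ is the sum of $P_mg$ over those $m$ for which $\tau'(m)\neq\tau(m)$. Therefore
$$
\E\jump X\leq2\E\|u\|_2+4\E\|g^*\|_2\leq C\epsilon^{5/12}+8q^{1/2}\leq C\epsilon^{1/6}.
$$
We can thus fix an outcome and a path $Y$ for which
$$
\|X-Y\|_\infty+\epsilon^{-1}\vn Y+\jump X\leq C\epsilon^{1/6}.
$$
Put $v=\rho(u-Y_\infty)=u-\rho Y_\infty$. Then $v\in A$, $\supp v\subseteq G$ and, since $X_\infty=u$, we have $\|v\|_\infty\leq C\epsilon^{1/6}$. The path $D=\Pi(F_\infty-\rho Y_\infty,\tau')-F$ satisfies $\vn D+\jump D\leq C\epsilon^{7/6}$. Moreover,
$$
X+D=\Pi(g+F_\infty+v,\tau')-\Pi(g,\tau)-H-F
$$
has speed $K$ and limit $v$. Apply Lemma~\ref{smooth} to $X+D$ and $Y+D$, and let $H'$ be the negative of the resulting loop.
\end{proof}

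\begin{lemma}\label{track} For any arc $J$ and $\delta>0$ there is a summable sequence $\{\gamma_j\}_{j\in\N}$ of positive numbers with the following property. Let $g_1\in A$, $\|g_1\|_2\leq1$, and let $F^j$ be paths of speed $1$ with continuous coordinates and $\vn{F^j}\leq\gamma_j$. Then there are $v_j\in A$, open sets $G_j\subseteq J$ and a schedule $\tau$ with $\tau(n)\to\infty$ such that
\begin{enumerate}
\item $\supp v_j\subseteq G_j$, each point lies in only finitely many $G_j$, and $\sum\|v_j\|_\infty<\delta$;
\item for $v=\sum v_j\in C(\T)$ and $g=g_1+\sum F^j_\infty+v\in L_2(\T)$,
$$
\lim_{t\to\infty}\Bigl\|\sum_{\tau(n)\leq t}P_ng-g_1-\sum_jF^j_t-v\Bigr\|_\infty=0.
$$
\end{enumerate}
\end{lemma}

\begin{proof} Take disjoint non-empty open sets $U_1,U_2,\dots$ in $J$. Put $\epsilon_j=c4^{-j}$ and $\gamma_j=\epsilon_j^2$, with $c\in(0,1)$ so small that $\sum\epsilon_j^{1/7}<\min\{\delta,1/4\}$ and $C_{U_1}\epsilon_1^{1/42}\leq1$. Let $G_j=U_i$, where $i\leq j$ is the largest index with $C_{U_i}\epsilon_j^{1/42}\leq1$. This index tends to infinity with $j$, and $C_{G_j}\epsilon_j^{1/6}\leq\epsilon_j^{1/7}$.

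Start with $g_1$, $\tau_1(n)=n+1$ and $H^1=0$. At step $j$ apply Lemma~\ref{step} to $G_j,\epsilon_j,g_j,\tau_j,H^j,F^j$ with $K=2^j$. We obtain $v_j$, $\tau_{j+1}$ and $H^{j+1}$, and put $g_{j+1}=g_j+F^j_\infty+v_j$. The path
$$
B^j=\Pi(g_{j+1},\tau_{j+1})+H^{j+1}-\Pi(g_j,\tau_j)-H^j-F^j
$$
satisfies $\|B^j\|_\infty\leq\epsilon_j^{1/7}$ and $B^j_\infty=v_j$. Hence $\|v_j\|_\infty\leq\epsilon_j^{1/7}$ and $\|g_{j+1}\|_2\leq2$. Also $\vn{H^{j+1}}\leq\epsilon_j^{8/7}\leq\epsilon_{j+1}$. So the construction continues, and (i) holds.

If $\tau_{j+1}(n)\neq\tau_j(n)$, then $n>4^j$ and so $\tau_{j+1}(n)\geq2^{-j}n\geq\sqrt n$. Thus $\tau_j(n)\geq\sqrt n$ for all $j$ and $n$, and for each $n$ the sequence $\tau_j(n)$ is eventually constant. The limit $\tau$ is a schedule with $\tau(n)\geq\sqrt n$.

Fix $t$. Since $g_j\to g$ in $L_2(\T)$ and only the harmonics with $n\leq t^2$ are involved, $\Pi(g_j,\tau_j)_t$ tends uniformly to $\sum_{\tau(n)\leq t}P_ng$. Also $\|H^j_t\|_\infty\leq(2^{j+1}t+1)^{1/2}\epsilon_j\to0$. Summing the definitions of the $B^j$, we get
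$$
\sum_{\tau(n)\leq t}P_ng=\Pi(g_1,\tau_1)_t+\sum_jF^j_t+\sum_jB^j_t.
$$
As $t\to\infty$, the first term on the right tends uniformly to $g_1$. The last tends uniformly to $v$, because $\sum\|B^j\|_\infty<\infty$.
\end{proof}

Now we prove Theorem~\ref{t1}. By scaling, we may assume that $\|f\|_\infty\leq1$. Take $\gamma_j$ from Lemma~\ref{track} and Fej\'er means $Q_j$ of $f$ such that $Q_j\to f$ uniformly and $\|Q_{j+1}-Q_j\|_2\leq\gamma_j$. Choose integers $0<t_1<t_2<\dots$ with $t_j\geq\deg(Q_{j+1}-Q_j)$. Let $F^j$ be zero on $[0,t_j]$, affine on $[t_j,t_{j+1}]$ and equal to $Q_{j+1}-Q_j$ on $[t_{j+1},\infty)$. Then $Q_1+\sum_jF^j_t\to f$ uniformly as $t\to\infty$. By Lemma~\ref{track} with $g_1=Q_1$, the Fourier series of $g=f+v$ converges uniformly when arranged by increasing $\tau(n)$. The function $v$ vanishes outside $J$, and $\|v\|_\infty<\delta$. For real $f$, replace $g$ by $\Re g$. This proves Theorem~\ref{t1}.

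\section{Proof of Theorem~\ref{t2}}

We have to remove the corrections $v_j$, to handle unbounded functions, and to force divergence where it is required. The first two tasks are solved by Lemma~\ref{repr}, which represents a function from $A$ using essentially only frequencies that are not needed elsewhere. Its proof builds on the construction of Kozma and Olevskii \cite{ko}. From there we take the idea of shrinking the support of a distribution by means of a bump function with prescribed low coefficients, dilated differently on different short arcs. They trace the latter device to Menshov.

We need the localization principle in Rajchman's form. If $T$ has bounded coefficients, $\chi$ is smooth and $\chi T=0$, then
\begin{equation}\label{loc}
\|\chi S_NT\|_A\leq C_\chi\|\widehat T\|_\infty,\quad\text{and}\quad\lim_{N\to\infty}\|\chi S_NT\|_A=0\ \text{ if }\ \lim_{|n|\to\infty}\widehat T(n)=0.
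\end{equation}
Indeed, $\chi S_NT=\sum_k\widehat\chi(k)\bigl(z^kS_NT-S_N(z^kT)\bigr)$, and the $k$-th bracket consists of at most $2|k|$ terms $\pm\widehat T(n)z^{n+k}$, all with $|n|\geq N-|k|$.

The {\it tent} on an arc is the continuous function which equals $1$ at the midpoint, vanishes outside the arc and is linear in arc length on each half. Its norm in $A$ is $1$, since its coefficients are non-negative when the midpoint is $1$.

\begin{lemma}\label{pieces} Let $K$ be $\T$ or a finite union of disjoint arcs, and let $G\supseteq K$ be open. Let $\Phi\in C(\T)$, $|\Phi|\leq M$ on $G$, and $\delta>0$. Then there are finitely many functions $\psi_j,\beta_j\in A$, numbers $L_j\in\N$ and arcs $O_j\subseteq G$ of length less than $\delta$ such that
\begin{enumerate}
\item each point lies in at most four arcs $O_j$;
\item $\supp\psi_j\subseteq K\cap O_j$, and $\supp\beta_j$ lies in the interior of $O_j$;
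\item $\|\psi_j\|_A\leq8M$, $\|\beta_j\|_\infty\leq8M$ and $\sum_j\|S_{L_j}\psi_j-\beta_j\|_A<\delta$;
\item $|\Phi-\sum_j\beta_j|<\delta$ on $K$.
\end{enumerate}
\end{lemma}

\begin{proof} Surround the endpoints of the arcs of $K$ by short disjoint arcs in $G$. Let $\omega$ be an endpoint and $O$ the arc around it. Take a smooth $\chi:\T\to[0,1]$ supported in the interior of $O$ and equal to $1$ near $\omega$. For large $L$, let $\phi$ be the tent on the subarc of $K$ of length $2/L$ ending at $\omega$. Then
$$
S_L\phi(\omega)=\frac1{2\pi L}\sum_{|n|\leq L}\Bigl(\frac{\sin(n/2L)}{n/2L}\Bigr)^2\cos\frac nL>\frac17.
$$
So some multiple $\psi$ of $\phi$ satisfies $S_L\psi(\omega)=\Phi(\omega)$ and $\|\psi\|_A\leq7M$. Put $\beta=\chi S_L\psi$. As $\|\widehat\psi\|_\infty=O(1/L)$, (\ref{loc}) with $1-\chi$ in place of $\chi$ shows that $\|S_L\psi-\beta\|_A\to0$ as $L\to\infty$. We take one such quadruple $\psi,\beta,L,O$, with $L$ large, for each endpoint.

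Subtracting all these $\beta$ from $\Phi$, we obtain a continuous function which vanishes at the endpoints and is bounded by $8M$ on $K$. Divide each component of $K$ into many equal parts and interpolate this function linearly. The interpolant is a sum of multiples of tents supported in $K$, with factors of modulus at most $8M$. These multiples are the remaining functions $\psi_j=\beta_j$. For them take $L_j$ large and $O_j$ slightly larger than the support of the tent.
\end{proof}

Write $[T]_n=\|P_nT\|_A$. A {\it weight} is a sequence $b=\{b_n\}_{n\in\Z_+}$ of non-negative numbers tending to $0$. Put
$$
\kappa_b(T)=\sum_{n=0}^\infty\min\{[T]_n,b_n\}.
$$
This quantity is countably subadditive in $T$, and $\kappa_b(T)\leq\|T\|_A$.

\begin{lemma}\label{block} Let $G$ be open, $Z\in A$, $\supp Z\subseteq G$, $\Phi\in C(\T)$ and $|\Phi|\leq M$ on $G$, where $M>0$. Let $p>2$, $\eta>0$, $N\in\N$, and let $b$ be a weight. Then there are $D,B\in A$, an open set $G'$ and a finite set $\Lambda$ of integers greater than $N$ such that
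\begin{enumerate}
\item $\supp(Z-D)\subseteq G'$, $\overline{G'}\subseteq G$ and $\supp B\subseteq G$;
\item $\|\widehat D\|_p<\eta$ and $\kappa_b(D)<\eta$;
\item $\|P_\Lambda D-B\|_A<\eta$, and $|\Phi-B|<\eta$ on $G'$;
\item $\|P_{\Lambda\cap[0,n]}D\|_\infty\leq40M+\eta$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof} If $Z=0$, take $D=B=0$ and $G'=\Lambda=\varnothing$. Otherwise choose $K$ as in Lemma~\ref{pieces} with $\supp Z\subseteq K\subseteq G$. The powers of $\zeta$ are linearly independent on every arc. Hence there is a smooth $u$ supported in $\{\zeta\in\T:|\zeta-1|\leq\eta/(64M)\}$ with $\widehat u(0)=1$ and $\widehat u(\pm1)=\widehat u(\pm2)=0$.

Apply Lemma~\ref{pieces} with a small $\delta<\eta/2$, and let $j=1,\dots,m$ index the resulting objects. Take smooth $\rho_j:\T\to[0,1]$ supported in $O_j$ and equal to $1$ on $\supp\beta_j$. On $\T\times\T^m$ define
\begin{align*}
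U(z,\zeta)&=\prod_{j=1}^m\bigl(1-\rho_j(z)+\rho_j(z)u(\zeta_j)\bigr),\\
\Delta(z,\zeta)&=Z(z)-\Bigl(Z(z)-\sum_{j=1}^m\psi_j(z)\zeta_j\Bigr)U(z,\zeta).
\end{align*}
The Fourier series of $\Delta$ converges absolutely. Write $\Delta=\sum_{\nu\in\Z^m}\Delta_\nu(z)\zeta^\nu$. In the corresponding expansion of $U$, the coefficient of $\zeta^0$ is $1$, and that of $\zeta^\nu$ is $0$ if $|\nu_j|\in\{1,2\}$ for some $j$. Therefore, with $e_j$ the standard basis of $\Z^m$,
\begin{equation}\label{coef}
\Delta_0=0,\qquad\Delta_{e_j}=\psi_j,\qquad\Delta_{-e_j}=0.
\end{equation}
We have $|\Delta|\leq C_0=\|Z\|_\infty+(\|Z\|_\infty+32M)\|u\|_\infty^4$, and $C_0$ does not depend on $\delta$. For $z\notin O_j$ the function $\Delta$ is independent of $\zeta_j$. So $\Delta_\nu$ vanishes outside $O_j$ if $\nu_j\neq0$, and all Fourier coefficients of $\Delta$ are bounded by $C_0\delta$. Together with Parseval's identity, this gives $\|\widehat\Delta\|_p\leq C_0\delta^{1-2/p}$. Fix $\delta$ for which this is less than $\eta$.

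For large $r\in\N$ put
$$
D(z)=\Delta(z,z^r,\dots,z^{r^m}),\qquad B=\sum_j\beta_jz^{r^j},\qquad\Lambda=\bigcup_j\{r^j+n:|n|\leq L_j\}.
$$
The substitution does not increase the sum of the moduli of the coefficients. The map $(n,\nu)\mapsto n+\sum\nu_jr^j$ is injective on any given finite set once $r$ is large, and for $\nu\neq0$ its modulus tends to infinity with $r$. Approximating $\Delta$ by finite parts of its Fourier series and using (\ref{coef}), we find that, as $r\to\infty$,
$$
\|\widehat D\|_p\to\|\widehat\Delta\|_p,\qquad\kappa_b(D)\to0,\qquad\Bigl\|P_\Lambda D-\sum_jz^{r^j}S_{L_j}\psi_j\Bigr\|_A\to0.
$$
Fix $r$ so large that (ii) holds, the last norm is less than $\delta$, and the $m$ parts of $\Lambda$ follow one another to the right of $N$. Then $\|P_\Lambda D-B\|_A<2\delta<\eta$. Each sum in (iv) is, for some $i$, within $2\delta$ of $\sum_{j<i}\beta_jz^{r^j}$ plus a part of the Fourier series of $\psi_iz^{r^i}$. So it is bounded by $32M+8M+\eta$.

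Suppose that $Z(z)\neq D(z)$. Then $z\in K$, and $u(z^{r^j})\neq0$ for every $j$ with $\beta_j(z)\neq0$. Hence
$$
|\Phi(z)-B(z)|\leq\delta+\sum_j|\beta_j(z)||z^{r^j}-1|\leq\delta+\eta/2.
$$
By continuity, this holds on $\supp(Z-D)\subseteq K$. A small neighbourhood of this support serves as $G'$.
\end{proof}

\begin{lemma}\label{repr} Let $V\in A$ be supported in an open set $G$. Let $p>2$, $\epsilon>0$, and let $b$ be a weight. Then there is $T$ with $\widehat T\in\bigcap_{q>2}\ell_q$, $\|\widehat T\|_p<\epsilon$ and $\kappa_b(T)<\epsilon$ whose Fourier series, in a suitable order, converges to $V$ everywhere and has all partial sums bounded by $\epsilon$ outside $G$.
\end{lemma}

\begin{proof} Fix an open $G_0\supseteq\supp V$ with $\overline{G_0}\subseteq G$, and a smooth $\chi$ which equals $1$ outside $G$ and vanishes near $\overline{G_0}$. Let $\delta>0$ be small and $\eta_k=2^{-k}\delta$. Take numbers $0=\theta_0\leq\theta_1\leq\dots$, eventually equal to $1$, with $(\theta_k-\theta_{k-1})\|V\|_\infty\leq\delta$.

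Start with $T_0=0$ and $\Gamma_0=\varnothing$. Suppose that we have $T_{k-1}\in A$, an open set $G_{k-1}\supseteq\supp(V-T_{k-1})$ and a finite set $\Gamma_{k-1}\subset\Z_+$. Put
$$
\Phi_k=\theta_kV-P_{\Gamma_{k-1}}T_{k-1},\qquad M_k=\eta_k+\sup_{G_{k-1}}|\Phi_k|,
$$
with $\sup_\varnothing=0$. Take $N\geq\max(\Gamma_{k-1}\cup\{k\})$ with $\|T_{k-1}-S_NT_{k-1}\|_A\leq\eta_k$. Apply Lemma~\ref{block} to $G_{k-1}$, $V-T_{k-1}$, $\Phi_k$, $M_k$ with this $N$, the exponent $\min\{p,2+1/k\}$ and $\eta=\eta_k/(2N+1)$. We obtain $D_k,B_k,G_k,\Lambda_k$, and put
$$
T_k=T_{k-1}+D_k,\qquad\Gamma_k=\Gamma_{k-1}\cup\Lambda_k\cup\{k-1\}.
$$
The distribution $T=\sum D_k$ has coefficients in every $\ell_q$ with $q>2$. Moreover $\|\widehat T\|_p\leq\delta$ and $\kappa_b(T)\leq\delta$. The choice of $\eta$ ensures that $\|P_{\Gamma_{k-1}}D_k\|_A\leq\eta_k$. Hence
\begin{equation}\label{close}
\|P_{\Gamma_k}(T-T_k)\|_A\leq\eta_k\quad\text{and}\quad\|P_{\Lambda_k}T-B_k\|_A\leq3\eta_k,
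\end{equation}
where the second bound follows on writing $T=T_{k-1}+D_k+(T-T_k)$.

Order $\Z_+$ in stages. At stage $k$, list $\Lambda_k$ increasingly, followed by $k-1$ if it has not yet appeared. The partial sum at the end of this stage is $\Sigma_k=P_{\Gamma_k}T$. By (\ref{close}) and Lemma~\ref{block}(iii),
\begin{equation}\label{onG}
|\theta_kV-\Sigma_k|\leq6\eta_k+[T]_{k-1}\quad\text{on } G_k.
\end{equation}
It follows that $M_{k+1}\leq8\eta_k+[T]_{k-1}+(\theta_{k+1}-\theta_k)\|V\|_\infty$. Also $M_1\leq2\delta$ and $[T]_n\leq2\delta$. Thus $M_k\to0$ and $M_k\leq7\delta$. By Lemma~\ref{block}(iv), each partial sum during stage $k$ is uniformly within $40M_k+3\eta_k+[T]_{k-1}$ of $\Sigma_{k-1}$. This quantity tends to $0$ and never exceeds $300\delta$. So it remains to study the sums $\Sigma_k$.

If $z\in\bigcap G_k$, then $\Sigma_k(z)\to V(z)$ by (\ref{onG}). Otherwise $z\notin\overline{G_m}$ for some $m\geq0$. Put
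$$
R=T-\sum_{i\geq1}P_{\Lambda_i}T,\qquad W=\sum_{i=1}^mB_i+\sum_{i\geq1}(P_{\Lambda_i}T-B_i)\in A.
$$
All elements of $\Lambda_i$ exceed $i$, and so
\begin{equation}\label{split}
\Sigma_k=\sum_{i=1}^kP_{\Lambda_i}T+S_{k-1}R.
\end{equation}
For $i>m$ both $B_i$ and $V-T_i$ are supported in $G_m$. Hence the first sum in (\ref{split}) tends to $W(z)$ at $z$, and the distribution $R+W-V=T-V-\sum_{i>m}B_i$ is supported in $\overline{G_m}$. Its coefficients tend to $0$, so (\ref{loc}) gives $S_{k-1}R(z)\to V(z)-W(z)$. Again $\Sigma_k(z)\to V(z)$.

If $z\notin G$, we can take $m=0$. Then $\|W\|_A\leq3\delta$, and the first sum in (\ref{split}) is bounded by $3\delta$ at $z$. The distribution $R+W$ is supported in $\overline{G_0}$ and has coefficients bounded by $4\delta$. By (\ref{loc}), $|\Sigma_k(z)|\leq(6+4C_\chi)\delta$. Since $\chi$ does not depend on $\delta$, a small enough $\delta$ gives all the required bounds.
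\end{proof}

Divergence will come from the next lemma. Its tree structure is in the spirit of the proofs of Kolmogorov's theorem on divergent rearrangements; see \cite{zah}.

\begin{lemma}\label{loops} For each $n\in\Z_+$ there is a loop $L$, involving only positive powers of $z$, such that $\|L\|_\infty\leq n$, $\vn L^2\leq37n$ and $\max_t\Re L_t(z)\geq n/3$ for every $z\in\T$.
\end{lemma}

\begin{proof} For $n=0$ take $L=0$. Suppose that $L$ works for $n$. Let $\omega=e^{2\pi i/3}$. The arcs $I_j=\{z:\Re(\omega^jz)\geq1/2\}$, $j=1,2,3$, have measure $1/3$ and cover $\T$. For a small $\eta>0$, take trigonometric polynomials $\phi_j:\T\to[0,1]$ with $\phi_j\geq1-\eta$ on $I_j$ and $\|\phi_j\|_2^2\leq(1+\eta)/3$. Choose $N_1,N_2,N_3$ successively so large that the loops $L^j_t(z)=\phi_j(z)L_t(z^{N_j})$ involve disjoint sets of frequencies greater than $1$ and $\vn{L^j}=\|\phi_j\|_2\vn L$.

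Form a new loop as follows. For $j=1,2,3$ in turn, move along a segment from $0$ to $\omega^jz$, run through $\omega^jz+L^j_t$, and return to $0$ along the same segment. This loop is bounded by $n+1$. The coordinate at frequency $1$ has variation $6$, so the square of $\vn\cdot$ is at most $36+(1+\eta)37n$. At each point of $\T$ the real part reaches $1/2+(1-\eta)n/3$. For small $\eta$ the new loop works for $n+1$.
\end{proof}

We now prove Theorem~\ref{t2}. Changing $f_k$ by at most $1/k$, we may assume that it is smooth. Let $\Omega$ be the set of convergence of $\{f_k\}$ and $f$ its limit on $\Omega$. The closed sets
$$
\Omega_{i,l}=\{z:|f_k(z)-f_{k'}(z)|\leq1/i\ \text{ for all } k,k'\geq l\},\qquad i,l\in\N,
$$
increase with $l$, and $\Omega=\bigcap_i\bigcup_l\Omega_{i,l}$. Put $\Omega_{i,0}=\varnothing$ and $d_{i,l}(z)=\min\{1,\dist(z,\Omega_{i,l})\}$, where the distance to the empty set is infinite.

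\medskip
{\it Step $1$: reduction to bounded functions.} For fixed $k$, the compact sets
$$
C_{k,l}=\{z\in\Omega_{1,l}:d_{1,l-1}(z)\geq1/k\},\qquad1\leq l\leq k,
$$
are disjoint. Let $C_k$ be their union, and take a smooth $h_k$ which equals $f_l$ near $C_{k,l}$ for each $l\leq k$. Put $h_0=0$ and $C_0=\varnothing$. Since $C_{k,l}$ increases with $k$, the function $h_k-h_{k-1}$ is supported in the open set $\T\setminus C_{k-1}$.

Let $z\in\Omega$, and let $l$ be the least index with $z\in\Omega_{1,l}$. For all large $k$ we have $z\in C_{k,l}$, hence $h_k(z)=f_l(z)$ and $|f_k(z)-h_k(z)|\leq1$. Thus $h=\lim h_k$ exists on $\Omega$, and the continuous functions $(f_k-h_k)/\max\{1,|f_k-h_k|\}$ tend to $f-h$ there. They are bounded by $1$. By weak compactness and Mazur's theorem, suitable convex combinations of them, with indices tending to infinity, converge in $L_2(\T)$.

Take $\gamma_j$ from Lemma~\ref{track} for any arc and $\delta=1$. Approximating these combinations by Fej\'er means and passing to a subsequence, we get trigonometric polynomials $Q_j$ with
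$$
\|Q_j\|_\infty\leq1,\qquad\|Q_{j+1}-Q_j\|_2\leq\gamma_j/2,\qquad Q_j\to f-h\ \text{ on }\Omega.
$$

\medskip
{\it Step $2$: a series with the right set of convergence.} Let $\psi:\R\to[0,1]$ be continuous, equal to $1$ on $[1/2,1]$ and to $0$ outside $(1/4,2)$. Consider the functions $i^{-1}\psi(2^md_{i,l})$ with $i,l\in\N$ and $m\in\Z_+$. If $z\in\Omega$, then for each $i$ only finitely many of them are non-zero at $z$. If $z\notin\Omega$, then for some $i$ infinitely many of them equal $1/i$ at $z$. Enumerate these functions and approximate the $j$-th within $1/j$. We get real trigonometric polynomials $u_j$ such that $u_j(z)\to0$ exactly when $z\in\Omega$.

Let $L$ be the loop from Lemma~\ref{loops}. By Minkowski's inequality, $\vn{u_jL/n}\leq\|u_j\|_A\sqrt{37/n}$. Choose $n$, depending on $j$, so that this is at most $\gamma_j/2$. Let the path $F^j$ be zero up to time $t_j$. During $[t_j,t_{j+1}]$, let it run through the loop $u_jL/n$ and then along a segment from $0$ to $Q_{j+1}-Q_j$, where it stays. We take the integers $0=t_0<t_1<t_2<\dots$ so large that all $F^j$ have speed $1$.

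Apply Lemma~\ref{track} with $g_1=Q_1$, and denote the resulting function $g\in L_2(\T)$ by $T^0$. Uniformly on $\T$ and for $t\in[t_j,t_{j+1}]$,
\begin{equation}\label{zero}
\sum_{\tau(n)\leq t}P_nT^0=Q_j+F^j_t+v+o(1)\quad\text{as } j\to\infty.
\end{equation}
Since $|F^j_t|\leq|u_j|+|Q_{j+1}-Q_j|$, these sums tend to $f-h+v$ on $\Omega$. At any $z$, the oscillation of their real parts over $t\in[t_j,t_{j+1}]$ is at least $|u_j(z)|/3-o(1)$. For $z\notin\Omega$ it therefore does not tend to $0$.

\medskip
{\it Step $3$: adding $h-v$.} Arrange the functions $h_k-h_{k-1}$ and $-v_j$ in one sequence $V_1,V_2,\dots$ in $A$. Let $U_m\supseteq\supp V_m$ be the corresponding open set $\T\setminus C_{k-1}$ or $G_j$, the latter taken from Lemma~\ref{track}. Each point of $\Omega$ lies in only finitely many $U_m$, and $\sum V_m=h-v$ on $\Omega$.

For $m=1,2,\dots$ apply Lemma~\ref{repr} to $V_m$ and $U_m$ with $p=2+1/m$, $\epsilon=2^{-m}$ and $b_n=\max_{i<m}[T^i]_n$. This gives a distribution $T^m$ and an order of $\Z_+$, which we call the $m$-th order. The $0$-th order is that of increasing $\tau(n)$. The distribution $T=\sum_{m\geq0}T^m$ has coefficients in $\bigcap_{p>2}\ell_p$.

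For fixed $n$ we have $[T^m]_n\to0$ as $m\to\infty$. Let $\Lambda_m$ consist of those $n$ for which $m$ is the least index maximizing $[T^m]_n$. These sets partition $\Z_+$. Put $R^m=T^m-P_{\Lambda_m}T^m$. For a summable sequence of non-negative numbers $x_0,x_1,\dots$,
$$
\sum_{m\geq0}x_m-\max_{m\geq0}x_m=\sum_{m\geq1}\min\Bigl\{x_m,\max_{i<m}x_i\Bigr\}.
$$
Applying this to $x_m=[T^m]_n$ and summing over $n$, we get
\begin{equation}\label{rest}
\sum_{m\geq0}\|R^m\|_A\leq\sum_{m\geq1}2^{-m}=1.
\end{equation}

We now define the final order. List the finite blocks $\{n\in\Lambda_0:t_j<\tau(n)\leq t_{j+1}\}$, $j\geq0$, one after another, each in the $0$-th order. Enumerate $\bigcup_{m\geq1}\Lambda_m$ so that each $\Lambda_m$ appears in the $m$-th order, and insert its elements one at a time between consecutive blocks.

Let $\Gamma$ run through the initial segments of the final order. For each $m$ there are initial segments $\Gamma'$ of the $m$-th order which satisfy $\Gamma'\cap\Lambda_m=\Gamma\cap\Lambda_m$ and exhaust $\Z_+$ as $\Gamma$ does. Then
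$$
P_\Gamma T^m=P_{\Gamma'}T^m+(P_\Gamma-P_{\Gamma'})R^m.
$$
The last term is bounded by $\|R^m\|_A$ and tends to $0$ uniformly. Let $z\in\Omega$. Then $P_\Gamma T^0(z)\to(f-h+v)(z)$, and $P_\Gamma T^m(z)\to V_m(z)$ for $m\geq1$. Moreover $|P_\Gamma T^m(z)|\leq2^{-m}+\|R^m\|_A$ whenever $z\notin U_m$, which is the case for all but finitely many $m$. By (\ref{rest}) and dominated convergence,
$$
P_\Gamma T(z)\to(f-h+v)(z)+\sum_mV_m(z)=f(z).
$$

Let $z\notin\Omega$. For $t\in[t_j,t_{j+1}]$, the harmonics $P_nT$ with $n\in\Lambda_0$ and $t_j<\tau(n)\leq t$ are consecutive terms of our series. Their sum differs from $\sum_{t_j<\tau(n)\leq t}P_nT^0$ by at most $\sum_{\tau(n)>t_j}\sum_m[R^m]_n$, which tends to $0$ by (\ref{rest}). By Step 2, the real part of the series fails the Cauchy criterion at $z$.

Thus the series converges to $f$ on $\Omega$, and even its real part diverges outside $\Omega$. If the $f_k$ are real, we replace the series by its real part, as in Remark~\ref{r1}. This proves Theorem~\ref{t2}.

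\begin{remark}\rm The proof gives more than the last statement of Corollary~\ref{c1}. Take all $Q_j=0$ in Step 2. Then $T^0=v$ is continuous, and (\ref{zero}) shows that every $F_{\sigma\delta}$-subset of $\T$ is the set of convergence of a rearranged Fourier series of a continuous function, with uniformly bounded partial sums.
\end{remark}

\section{Proof of Proposition~\ref{p1}}

A series with coefficients in $\ell_2$ converges in $L_2(\T)$ in every order. If it also converges everywhere to $f$, then it is the Fourier series of $f$. So the function from Theorem~CS proves part I.

For part II, let $N_k$ be the largest element of $\{\sigma(0),\dots,\sigma(k)\}$ and $n_k$ the least element of $\Z_+$ outside this set. Then $n_k\to\infty$. Given an arc $K_1$, we construct sets $K_1\supset K_2\supset\dots$, where $K_j$ is a finite union of disjoint arcs of equal length $l_j$. Having $K_j$, choose $k_j\geq j$ with $n_{k_j}l_j^2\geq j$. Choose $K_{j+1}$ of at most half the measure of $K_j$, with arcs so short and so densely placed that each point of each component $I$ of $K_j$ is within $j^{-1}N_{k_j}^{-2}$ of all points of some arc of $K_{j+1}$ inside $I$. The set $K=\bigcap K_j$ is compact and has measure zero, and each point of such an $I$ is within $j^{-1}N_{k_j}^{-2}$ of $K\cap I$.

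Take disjoint sets $K^1,K^2,\dots$ of this kind such that every arc contains one of them. The function $f=\sum2^{-i}\one_{K^i}$ is bounded, vanishes almost everywhere and is of the first Baire class, being a uniform limit of functions of this class. Suppose that the partial sums $\Sigma_k$ of a series $T$, taken in the order $\sigma$, tend to $f$ everywhere.

By the Cantor--Lebesgue theorem, the coefficients are bounded by some $M$. By Baire's theorem, the $\Sigma_k$ are uniformly bounded on a non-empty open set $U$. Dominated convergence shows that the distribution $T$ vanishes on $U$. Choose $K=K^i\subset U$ and put $c=2^{-i}$. Baire's theorem on $K$ gives a component $I_0\subset U$ of one of the sets $K_j$ such that $\Re\Sigma_k\geq c/2$ on $K\cap I_0$ for all large $k$.

The derivative of $\Sigma_k$ with respect to arc length is bounded by $2MN_k^2$. Hence, for all large $j$, we have $\Re\Sigma_{k_j}\geq c/4$ on a whole component $I\subseteq I_0$ of $K_j$. By rescaling a fixed bump function, we get a smooth $\phi\geq0$ supported in $I$ with $\int\phi=1$ and $|\widehat\phi(n)|\leq C(nl_j)^{-2}$. Since $T$ annihilates $\phi$,
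$$
\frac c4\leq\Bigl|\int_\T\Sigma_{k_j}\phi\Bigr|\leq M\sum_{|n|\geq n_{k_j}}|\widehat\phi(n)|\leq\frac{4CM}{n_{k_j}l_j^2}\leq\frac{4CM}j.
$$
This is false for large $j$, which proves Proposition~\ref{p1}.

\end{document}
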